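# Completeness of a Refinement Algebra for Rely-Guarantee Concurrency

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hayes, Meinicke and Meiring derive laws for refining rely/guarantee specifications to fine-grained code from the axioms of a concurrent refinement algebra. They establish soundness for Aczel traces and leave completeness aside. This paper proves that their axioms imply every true refinement of a specification by a program. The result covers total correctness, non-atomic expressions, nested parallel composition and general recursion, and needs no auxiliary variables. For refinements between arbitrary closed commands the axioms are incomplete, and two further, independent axioms make them complete. The completeness theorem is then used to replace the sufficient conditions for introducing assignments, conditionals and loops by necessary and sufficient ones, with no restriction on expressions.

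## 1 Introduction

A refinement calculus should be able to justify every correct implementation of a specification. This paper settles that question for the calculus of Hayes, Meinicke and Meiring [HMM21], which expresses the rely/guarantee method of Jones [Jon83] algebraically.

**The existing laws.** In [HMM21], a precondition $p$, rely $r$, guarantee $g$ and postcondition $q$ form a single command. Correctness of a program $c$ is the refinement
$$\mathsf{rely}\,r \Cap \mathsf{guar}\,g \Cap \{p\};[q]\ \succeq\ c .$$
The main laws there introduce assignments, conditionals and loops whose expressions are *single reference* under the rely. Hayes, Jones and Meinicke later lifted that restriction [HJM24] and revisited loops and recursion [HMJ25]. All these laws give sufficient conditions for a refinement.

**A loop that is missed.** Suppose the environment may decrease a natural number $x$, and consider
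$$\mathsf{while}\ odd(x)\ \mathsf{do}\ \text{atomically clear the lowest bit of }x\ \mathsf{od}. \tag{1}$$
This loop terminates, but no instance of the loop law of [HMM21] proves it (Example 11.2). So there are two questions. Are the axioms strong enough to prove every true refinement? Can the laws be strengthened until they miss nothing?

The contributions are as follows.

- If $s\succeq c$ holds in the trace model, $s$ uses parallel composition only within expressions, and $c$ does not use strong conjunction, then $s\succeq c$ follows from the axioms (Theorem 6.2). Every rely/guarantee specification and every program meets these provisos.
- Neither proviso can be dropped (Section 7). Each is removed by one extra axiom, and with both axioms the algebra is complete for all closed commands.
- Necessary and sufficient laws are given for expressions, assignments, conditionals and loops (Sections 8–11). They form a complete calculus for a thread built from these constructs (Theorem 11.3).

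Section 2 fixes the language. Sections 3–6 map sets of traces into an arbitrary model of the axioms and prove completeness. Earlier results are discussed in paragraphs headed *Related work*.

*Related work.* Stølen [Stø91] and Xu, de Roever and He [XRH97] prove completeness of Hoare-style rely/guarantee systems. Those systems use auxiliary variables and evaluate expressions atomically. I know of no earlier completeness theorem for concurrent refinement algebra.

## 2 Core language

The definitions in this section are those of [HMM21]. The image of a set $p$ under a relation $q$ is written $q(p)$, and $q(\sigma)$ means $q(\{\sigma\})$. Domain and range restriction are $p\lhd q$ and $q\rhd p$.

### 2.1 Semantic model

Fix a non-empty set $\Sigma$ of states. A *step* is a pair of states labelled $\pi$ (program) or $\epsilon$ (environment). A *path* $w$ is an initial state followed by finitely or infinitely many consecutive steps. Its number of steps is $|w|$ and its prefix with $n$ steps is $w|n$.

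A *trace* is a path $w$ (an *incomplete* trace, possibly infinite), or is $w\checkmark$ (*terminated*) or $w\dagger$ (*aborting*) for a finite path $w$. A set of traces is *closed* if it contains

- every path with no steps,
- every prefix of the path of each of its traces, and
- with $w\dagger$, every trace whose path is $w$ or extends $w$.

The closed sets, ordered by inclusion, form the trace model $\mathcal T$ [CHM17]. The closed set generated by a trace $u$ is ${\downarrow}u$.

The test $\tau p$ is generated by the traces $\sigma\checkmark$ with $\sigma\in p$. The commands $\pi r$ and $\epsilon r$ are generated by the terminated one-step traces in $r$ with the corresponding label. The sequential composition $X;Y$ is generated by the non-terminated traces of $X$, together with the concatenations $vu$ where $v\checkmark\in X$ and $u\in Y$ starts in the last state of $v$.

On paths, $v\Cap w$ is defined when $v=w$, and equals $v$. The path $v\parallel w$ is defined when $v$ and $w$ have the same sequence of states and never both have label $\pi$ at one position. It has label $\pi$ wherever either of them does. For $\otimes\in\{\parallel,\Cap\}$, the command $X\otimes Y$ is generated by

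- $v\otimes w$, for $v\in X$ and $w\in Y$;
- $(v\otimes w)\checkmark$, for $v\checkmark\in X$ and $w\checkmark\in Y$;
- $(v\otimes w)\dagger$, for $v\dagger\in X$ and $w\in Y$, or for $v\in X$ and $w\dagger\in Y$.

### 2.2 Axiomatisation

An *algebra* is a completely distributive complete lattice, with operations $;$, $\parallel$, $\Cap$ and elements $\tau p$, $\pi r$, $\epsilon r$, that satisfies (A1)–(A6) below. The order $s\succeq c$ means that $c$ refines $s$. Join is choice, meet is strong conjunction, $\bot$ is magic and $\top$ is abort. Sequential composition binds tightest and choice loosest.

Below, $t$ ranges over tests and $a$ over *atomic* commands $\pi r_1\vee\epsilon r_2$. With $\mathsf{univ}=\Sigma\times\Sigma$, put
$$\boldsymbol\tau=\tau\Sigma,\qquad \boldsymbol\epsilon=\epsilon\,\mathsf{univ},\qquad \boldsymbol\alpha=\pi\,\mathsf{univ}\vee\boldsymbol\epsilon,$$
$$c^\star=\mu y.\,\boldsymbol\tau\vee c;y,\qquad c^\omega=\nu y.\,\boldsymbol\tau\vee c;y,\qquad c^\infty=\nu y.\,c;y .$$

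**(A1)** Sequential composition is associative with identity $\boldsymbol\tau$. It preserves all joins in its left argument and non-empty joins in its right argument.

**(A2)** The maps $\tau,\pi,\epsilon$ are injective and preserve all joins and non-empty meets. For $\lambda\in\{\pi,\epsilon\}$,
$$\tau p;\tau p'=\tau(p\cap p'),\qquad \tau p;\lambda r=\lambda(p\lhd r),\qquad \lambda(r\rhd p);\tau p=\lambda(r\rhd p).$$

**(A3)** Each $\otimes\in\{\parallel,\Cap,\wedge\}$ is associative and commutative, preserves non-empty joins, and satisfies

- (a) $a_1;c_1\otimes a_2;c_2=(a_1\otimes a_2);(c_1\otimes c_2)$,
- (b) $a;c\otimes\boldsymbol\tau=\bot$,
- (c) $t_1\otimes t_2=t_1\wedge t_2$,
- (d) $t;c_1\otimes t;c_2=t;(c_1\otimes c_2)$,
- (e) $a_1^\infty\otimes a_2^\infty=(a_1\otimes a_2)^\infty$,
- (f) $c_0;d_0\otimes c_1;d_1\succeq(c_0\otimes c_1);(d_0\otimes d_1)$.

**(A4)** Weak conjunction $\Cap$ is idempotent, with identity $\boldsymbol\alpha^\omega$ and annihilator $\top$. Also $\lambda r_1\Cap\lambda r_2=\lambda(r_1\cap r_2)$ and $\pi r_1\Cap\epsilon r_2=\bot$.

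**(A5)** Parallel composition has identity $\boldsymbol\epsilon^\omega$ and annihilator $\top$. Also $\lambda r_1\parallel\epsilon r_2=\lambda(r_1\cap r_2)$, $\ \pi r_1\parallel\pi r_2=\bot$, and
$$(c_0\parallel d_0)\Cap(c_1\parallel d_1)\succeq(c_0\Cap c_1)\parallel(d_0\Cap d_1).$$

**(A6)** $c^\infty;d=c^\infty$. In particular $\top;d=\top$, because $\top=\boldsymbol\tau^\infty$.

Axioms (A1)–(A5) are those tabulated in [HMM21], omitting the equations that define complements of tests and atomic commands. Property (A6) is not in that table. It follows from the isolation property $c^\omega;d=c^\star;d\vee c^\infty$ that is used there, since
$$c^\infty\preceq c^\omega;\bot=c^\star;\bot\vee c^\infty;\bot=c^\infty;\bot\preceq c^\infty;d\preceq c^\infty .$$
I count it as an axiom.

Two published results are used.

- *Soundness* [HMM21]: $\mathcal T$ is an algebra.
- *Fusion* [MPC95]: let $f,f'$ be monotone maps on complete lattices, with $\varphi\circ f=f'\circ\varphi$. If $\varphi$ preserves all joins then $\varphi(\mu f)=\mu f'$. If it preserves all meets then $\varphi(\nu f)=\nu f'$.

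### 2.3 Terms and composite commands

*Terms* are built from variables, $\top$, $\tau p$, $\pi r$ and $\epsilon r$, using set-indexed joins and meets, $;$, $\parallel$, $\Cap$, $\mu$ and $\nu$. The value of a term $c$ in an algebra $M$, under an assignment $\eta$ to its variables, is $M_\eta(c)$. It is monotone in $\eta$, and is written $M(c)$ when $c$ is closed.

The following abbreviations contain no meets. For expressions and assignments, states map program variables to values, which include the booleans $\mathbb B$.

$$\begin{aligned}
\{p\}&=\boldsymbol\tau\vee\tau\overline p;\top\\
\mathsf{guar}\,g&=(\pi g\vee\boldsymbol\epsilon)^\omega\\
\mathsf{rely}\,r&=(\boldsymbol\alpha\vee\epsilon\overline r;\top)^\omega\\
\mathsf{term}&=\boldsymbol\alpha^\star;\boldsymbol\epsilon^\omega\\
\mathsf{idle}&=\mathsf{guar}\,\mathsf{id}\Cap\mathsf{term}\\
[q]&=\mathsf{term}\Cap\textstyle\bigvee_\sigma\big(\tau\{\sigma\};\boldsymbol\alpha^\omega;\tau(q(\sigma))\big)\\
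\mathsf{opt}\,q&=\pi q\vee\tau(\mathrm{dom}(q\cap\mathsf{id}))\\
\mathsf{atomic}(p,q)&=\mathsf{idle};\{p\};\mathsf{opt}\,q;\mathsf{idle}
\end{aligned}$$

The command $[\![e]\!]_k$ evaluates the expression $e$ to the value $k$. For a constant or variable $e$ it is $\mathsf{idle};\tau(e=k);\mathsf{idle}$. The other cases, and the programming constructs, are

$$\begin{aligned}
[\![\ominus e]\!]_k&=\textstyle\bigvee_{k=\ominus k_1}[\![e]\!]_{k_1}\\
[\![e_1\oplus e_2]\!]_k&=\textstyle\bigvee_{k=k_1\oplus k_2}[\![e_1]\!]_{k_1}\parallel[\![e_2]\!]_{k_2}\\
x:=e&=\textstyle\bigvee_k[\![e]\!]_k;\mathsf{opt}(\mathit{update}\,x\,k);\mathsf{idle}\\
\mathsf{if}\ b\ \mathsf{then}\ c\ \mathsf{else}\ d\ \mathsf{fi}&=([\![b]\!]_{\mathsf{true}};c\vee[\![b]\!]_{\mathsf{false}};d);\mathsf{idle}\ \vee\textstyle\bigvee_{k\notin\mathbb B}[\![b]\!]_k;\top\\
\mathsf{while}\ b\ \mathsf{do}\ c\ \mathsf{od}&=\nu y.\ \mathsf{if}\ b\ \mathsf{then}\ c;y\ \mathsf{else}\ \boldsymbol\tau\ \mathsf{fi},
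\end{aligned}$$

where $\mathit{update}\,x\,k$ relates $\sigma$ to $\sigma[x\mapsto k]$.

## 3 Traces as commands

Throughout Sections 3–6, $M$ is an arbitrary algebra. A step $\delta$ from $\sigma$ to $\sigma'$ with label $\lambda$ is identified with the command $\lambda\{(\sigma,\sigma')\}$ of $M$.

**Definition 3.1 (trace-command).** For a finite path $w$ with initial state $\sigma$ and steps $\delta_1,\dots,\delta_n$, put $\hat w=\tau\{\sigma\};\delta_1;\dots;\delta_n$ and
$$\langle w\checkmark\rangle=\hat w,\qquad\langle w\dagger\rangle=\hat w;\top,\qquad\langle w\rangle=\hat w;\bot .$$
For an infinite path put $\langle w\rangle=\bigwedge_n\langle(w|n)\dagger\rangle$. For $X\in\mathcal T$ put $h_0(X)=\bigvee_{u\in X}\langle u\rangle$.

**Lemma 3.2 (trace-basics).**

- (a) If $u$ starts in $\sigma$ and $y\preceq\langle u\rangle$, then $\tau\{\sigma\};y=y$, and $\tau\{\sigma'\};y=\bot$ for $\sigma'\ne\sigma$.
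- (b) If $u$ starts in the last state of $v$, then $\hat v;\langle u\rangle\preceq\langle vu\rangle$, with equality for finite $u$. Otherwise $\hat v;\langle u\rangle=\langle v\rangle$.
- (c) If $u$ is not terminated, then $\langle u\rangle;y\preceq\langle u\rangle$, with equality for finite $u$.
- (d) If $u'\in{\downarrow}u$, then $\langle u'\rangle\preceq\langle u\rangle$.

*Proof.* For (a), $\tau\{\sigma'\};y\preceq\tau\{\sigma'\};\tau\{\sigma\};\top=\bot$, and $y$ is the join of $\tau\{\sigma''\};y$ over all $\sigma''$. For (b), (A2) gives $\hat v=\hat v;\tau\{\sigma\}$ for the last state $\sigma$ of $v$. Use (a), and for infinite $u$ bound each term of the meet. Part (c) follows from $\bot;y=\bot$ and $\top;y=\top$. For (d), a path with no steps has value $\bot$. Passing to a prefix replaces a tail by $\bot$, and extending an aborting trace replaces a tail $\top$ by a smaller command. ∎

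The operators extend to traces $u,u'$ with a common initial state, reading $\wedge$ on paths as $\Cap$. Let $z$ be the longest path of the form $v\otimes w$, where $v$ and $w$ are prefixes of the two paths; it may be infinite. Define $u\otimes u'$ to be

- $z\dagger$, if one of the traces aborts after exactly $|z|$ steps;
- $z\checkmark$, if both terminate after exactly $|z|$ steps;
- $z$, otherwise.

For $\otimes\in\{\parallel,\Cap\}$, if $u\in X$ and $u'\in Y$ then $u\otimes u'\in X\otimes Y$.

**Lemma 3.3 (sync-traces).** Let $\otimes\in\{\parallel,\Cap,\wedge\}$.

- (a) If $z=v\otimes w$ is finite, then $\hat v;x\otimes\hat w;y=\hat z;(x\otimes y)$.
- (b) If $u,u'$ have a common initial state, then $\langle u\rangle\otimes\langle u'\rangle\preceq\langle u\otimes u'\rangle$.

*Proof.* By (A4) and (A5), two steps combine in $M$ as they do on paths, and give $\bot$ when their combination is undefined. The same holds for $\wedge$, because $x\wedge y=(x\wedge y)\Cap(x\wedge y)\preceq x\Cap y$. Part (a) follows from (A3d) and (A3a).

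For (b), let $z$ be as in the definition. If $z$ is infinite, apply (a) to every finite prefix with $x=y=\top$. Otherwise (a) bounds the left side by $\hat z;(x\otimes y)$. Here $x$ is $\boldsymbol\tau$, $\top$ or $\bot$ if $u$ ends after $|z|$ steps, and is $\delta;\top$ if its next step is $\delta$. The command $y$ is chosen likewise for $u'$.

If either trace aborts there, use $x\otimes y\preceq\top$. If both terminate, use (A3c). In the remaining cases $x\otimes y=\bot$ by (A3a–c), since the next steps, if both exist, do not combine. ∎

**Lemma 3.4 (preserve-meets).** $h_0(\bigcap_iX_i)=\bigwedge_ih_0(X_i)$.

*Proof.* For the empty family, $h_0(\top)\succeq\bigvee_\sigma\tau\{\sigma\};\top=\top$. For a non-empty family, $\preceq$ is monotonicity. By complete distributivity it remains to show, for each choice of $u_i\in X_i$, that $m=\bigwedge_i\langle u_i\rangle$ is below $h_0(\bigcap_iX_i)$. Assume $m\neq\bot$. By Lemma 3.2(a), all traces $u$ with $m\preceq\langle u\rangle$ have the same initial state.

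Suppose $m\preceq\langle u\rangle$ for some non-aborting $u$. Choose such a $u$ of least length, and incomplete if possible. By Lemma 3.3, $m\preceq\langle u\wedge u_i\rangle$ for every $i$.

- If $u\wedge u_i$ aborts, then $u_i$ aborts on a prefix of the path of $u$.
- If it terminates, then $u=u_i$.
- If it is incomplete, it equals $u$ by the choice of $u$, so $u$ is a prefix of the path of $u_i$.

In each case $u\in X_i$, as required.

Otherwise every $u_i$ aborts, and so does every $u_i\wedge u_j$. Their paths therefore form a chain under prefix. An unbounded chain would give $m\preceq\langle w\rangle$ for an infinite path $w$, which has been excluded. So there is a longest $u_j$, and it lies in every $X_i$. ∎

*Related work.* Sending a language to the join of its words is the classical route to completeness for algebras with arbitrary joins [Con71]. The additional difficulties here are abort, infinite traces and greatest fixed points.

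## 4 Upper bounds for recursive commands

The axioms do not make sequential composition distribute over infinite meets. As a result, an infinite path $w$ need not satisfy $\langle w\rangle\preceq\boldsymbol\alpha^\infty$ (Theorem 7.2), and $h_0$ is too large. It is cut down by transfinite approximation. Define
$$L_0=\top,\qquad L_{\beta+1}=\boldsymbol\alpha;L_\beta,\qquad L_\gamma=\bigwedge_{\beta<\gamma}L_\beta\ \text{ for limit }\gamma .$$
This sequence decreases and eventually equals $\boldsymbol\alpha^\infty$. Induction on $\beta$, using (A3a) and $\boldsymbol\alpha\otimes\boldsymbol\alpha=\boldsymbol\alpha$, gives
$$L_\beta;y\preceq L_\beta,\qquad L_\beta\otimes L_\beta\preceq L_\beta. \tag{2}$$

Let $\langle u\rangle_\beta$ be $\langle u\rangle$ for finite $u$, and $\langle u\rangle\wedge L_\beta$ for infinite $u$. Put $h_\beta(X)=\bigvee_{u\in X}\langle u\rangle_\beta$, and let $h$ be the eventual value of $h_\beta$.

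A recursive call made after a step improves the bound from $\beta$ to $\beta+1$. To account for calls made before any step, let $\mathrm{ab}\,X=\{\sigma\mid\sigma\dagger\in X\}$. For $X\subseteq X'$ define
$$H_\beta(X,X')=\bigvee_{u\in X}\begin{cases}\langle u\rangle_\beta&\text{if }u\text{ starts in }\mathrm{ab}\,X',\\ \langle u\rangle_{\beta+1}&\text{otherwise.}\end{cases}$$
This is monotone in both arguments, and
$$h_{\beta+1}(X)=H_\beta(X,X)\preceq H_\beta(X,X')\preceq H_\beta(X,\top)=h_\beta(X). \tag{3}$$
The first equality holds because every trace starting in $\sigma$ has value below $\langle\sigma\dagger\rangle$.

**Lemma 4.1 (immediate-abort).** If $f(Z)=\mathcal T_{\rho[y\mapsto Z]}(c)$ for a term $c$, then $\mathrm{ab}\,f(\top)=\mathrm{ab}\,\nu f$.

*Proof.* Inclusion $\supseteq$ is monotonicity. For the converse, let $\varphi(X)$ be the set of traces of $X$ that start in $\sigma$ and have no steps. The map $\varphi$ takes $\mathcal T$ onto a three-element chain and preserves all joins and meets. For each binary operator $\circ$, $\varphi(X\circ Y)$ is a monotone function of $\varphi(X)$ and $\varphi(Y)$.

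By induction on $c$ and fusion, $\varphi(f(Z))$ depends on $Z$ only through $\varphi(Z)$. For $Z={\downarrow}(\sigma\dagger)$ we have $\varphi(Z)=\varphi(\top)$. So $\sigma\dagger\in f(\top)$ implies $Z\subseteq f(Z)$, and hence $Z\subseteq\nu f$. ∎

**Lemma 4.2 (bound-operators).** Let $\circ$ be $;$, $\parallel$ or $\Cap$. If $X\subseteq X'$ and $Y\subseteq Y'$, then
$$H_\beta(X,X')\circ H_\beta(Y,Y')\preceq H_\beta(X\circ Y,\ X'\circ Y').$$

*Proof.* For sequential composition, distribute over $u\in X$. A non-terminated $u$ lies in $X;Y$. Its term is bounded using Lemma 3.2(c), (2) and $\mathrm{ab}\,X'\subseteq\mathrm{ab}(X';Y')$.

For $u=v\checkmark$, also distribute over $u'\in Y$. Lemma 3.2(b) suffices unless $u'$ is infinite and starts in the last state of $v$. In that case the bound by $L_\beta$ or $L_{\beta+1}$ must also be checked.

- If $|v|\ge1$, then $\hat v;L_\beta\preceq L_{\beta+1}$.
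- If $v$ is a single state $\sigma$, the term of $u'$ is unchanged. Since $\sigma\checkmark\in X'$, having $\sigma\in\mathrm{ab}\,Y'$ implies $\sigma\in\mathrm{ab}(X';Y')$.

For $\otimes\in\{\parallel,\Cap\}$, split on the initial state using (A3d) and Lemma 3.2(a). The left side becomes a join over pairs $u\in X$, $u'\in Y$ with a common initial state $\sigma$. Each term is below $\langle u\otimes u'\rangle$ by Lemma 3.3.

If $u\otimes u'$ is infinite, then so are $u$ and $u'$, and (2) bounds the term by $L_\beta$. If moreover $\sigma$ is outside $\mathrm{ab}(X'\otimes Y')=\mathrm{ab}\,X'\cup\mathrm{ab}\,Y'$, then (2) bounds it by $L_{\beta+1}$. ∎

Meets need an extra axiom:
$$\boldsymbol\alpha^\infty=\bigwedge_n\boldsymbol\alpha^n;\top. \tag{I}$$

**Lemma 4.3 (upper-bound).** Let $c$ be a closed term. If $c$ contains no meet, or $M$ satisfies (I), then $M(c)\preceq h(\mathcal T(c))$.

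*Proof.* We prove the following by induction on terms, which may now be open. For every $\beta$, and all assignments $\eta$ in $M$ and $\rho\subseteq\rho'$ in $\mathcal T$,
$$\big(\forall y.\ \eta y\preceq H_\beta(\rho y,\rho'y)\big)\ \Longrightarrow\ M_\eta(c)\preceq H_\beta(\mathcal T_\rho(c),\mathcal T_{\rho'}(c)). \tag{4}$$
The lemma follows from (3) by taking $\beta$ large.

Variables and joins are immediate. Each primitive, including $\top$, is the join of the commands $\langle u\rangle$ of its finite generators. The binary operators are covered by Lemma 4.2. Under (I), every infinite $w$ has $\langle w\rangle\preceq\boldsymbol\alpha^\infty$, so $H_\beta(X,X')=h_0(X)$ and Lemma 3.4 covers meets.

Consider a fixed point with body $d$ and bound variable $y$. Let $f$ be the function of $y$ that $d$ defines in $M$ under $\eta$. Let $f_\rho$ be the corresponding function in $\mathcal T$ under $\rho$.

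For $\mu y.d$, the hypothesis for $d$ shows that $H_\beta(\mu f_\rho,\mu f_{\rho'})$ is a pre-fixed point of $f$. It is therefore above $\mu f$.

For $\nu y.d$, put $m=\nu f$ and $Y=\nu f_\rho$. Suppose the premise of (4) holds for $\gamma,\rho,\rho''$, and that $m\preceq h_\gamma(Y)=H_\gamma(Y,\top)$. The hypothesis for $d$ and Lemma 4.1 then give
$$m=f(m)\preceq H_\gamma(f_\rho(Y),f_{\rho''}(\top))=H_\gamma(Y,\nu f_{\rho''}). \tag{5}$$
We show $m\preceq h_\gamma(Y)$ by induction on $\gamma\le\beta$.

- *Zero.* By Lemma 3.4 there is a least $Z$ with $m\preceq h_0(Z)$. Apply the hypothesis for $d$ at ordinal $0$, with second assignment constantly $\top$. It gives $m=f(m)\preceq h_0(f_\rho(Z))$. Thus $Z\subseteq f_\rho(Z)$, and so $Z\subseteq Y$.
- *Successor $\gamma+1\le\beta$.* By (3), the premise of (4) holds for $\gamma,\rho,\rho$. Then (5) gives $m\preceq H_\gamma(Y,Y)=h_{\gamma+1}(Y)$.
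- *Limit.* We have $h_\gamma(Y)=m_1\vee(m_2\wedge L_\gamma)$, where $m_1$ and $m_2$ are the joins of $\langle u\rangle$ over the finite and the infinite traces of $Y$. By distributivity, $h_\gamma(Y)$ is the meet of its predecessors.

Finally, (5) with $\gamma=\beta$ and $\rho''=\rho'$ is the conclusion of (4). ∎

## 5 Infinite traces

For an infinite path $w$, put
$$K_w=\langle w\rangle\wedge\boldsymbol\alpha^\infty,\qquad B_w=\bigvee_n\langle w|n\rangle .$$
Thus $K_w$ is the contribution of $w$ to $h(X)$. We have $B_w\preceq K_w$, by Lemma 3.2(d) and $\langle w|n\rangle\preceq\boldsymbol\alpha^n;\boldsymbol\alpha^\infty$.

The traces of $\boldsymbol\alpha^\infty$ are the incomplete ones, and each finite path extends to an infinite one. Lemma 4.3 therefore gives
$$\boldsymbol\alpha^\infty=\bigvee_wK_w. \tag{6}$$

**Lemma 5.1 (isolate-trace).** Suppose $B_w\preceq y$ and $K_w\preceq y\vee\bigvee_jy_j$, where each $y_j\preceq\langle u_j\rangle$ for an incomplete trace $u_j\ne w$. Then $K_w\preceq y$.

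*Proof.* If $u_j$ and $w$ start in different states, then $K_w\wedge y_j=\bot$. Otherwise $w\wedge u_j$ is a finite prefix of $w$, so $K_w\wedge y_j\preceq B_w$ by Lemma 3.3. Now meet the assumed inequality with $K_w$ and distribute. ∎

**Lemma 5.2 (seq-infinite).** $K_w;y=K_w$. If $w$ starts in the last state of $v$, then $\hat v;K_w=K_{vw}$.

*Proof.* In both cases $\preceq$ follows from Lemma 3.2, (2) and $\boldsymbol\alpha;\boldsymbol\alpha^\infty=\boldsymbol\alpha^\infty$.

By (A6) and (6), $K_w\preceq\bigvee_{w'}K_{w'};\bot$. Also $B_w=B_w;\bot\preceq K_w;\bot$. Lemma 5.1 gives $K_w\preceq K_w;\bot\preceq K_w;y$.

For the second equation it suffices, by induction, to treat a single step $\delta$. By (6),
$$K_{\delta w}\preceq\boldsymbol\alpha;\boldsymbol\alpha^\infty=\bigvee_{\delta',w'}\delta';K_{w'} .$$
By Lemma 3.2(b), each term other than $\delta;K_w$ is below $\langle u\rangle$ for an incomplete $u\ne\delta w$. Since $B_{\delta w}=\delta;B_w\preceq\delta;K_w$, Lemma 5.1 applies. ∎

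Axiom (A3e) only concerns repetitions of a fixed atomic command. The next definition describes the schedules that it reaches.

**Definition 5.3 (separated).** Infinite paths $v,w$ are *separated* if, after some finite number of steps, no pair of states occurs as a program step of both.

**Lemma 5.4 (par-infinite).** If $v,w$ are separated and $z=v\parallel w$, then $K_z\preceq K_v\parallel K_w$.

*Proof.* By Lemmas 5.2 and 3.3(a), finite prefixes can be factored out. So assume that the sets $g_v,g_w$ of state pairs of their program steps are disjoint. Put $a_1=\pi g_v\vee\boldsymbol\epsilon$ and $a_2=\pi g_w\vee\boldsymbol\epsilon$.

Let $y$ be the join of $K_{z'}$ over all suffixes $z'$ of $z$. Lemma 5.2 gives $y\preceq(a_1\parallel a_2);y$. Hence, by (A3e) and Lemma 4.3,
$$K_z\preceq(a_1\parallel a_2)^\infty=a_1^\infty\parallel a_2^\infty\preceq h(\mathcal T(a_1^\infty))\parallel h(\mathcal T(a_2^\infty)).$$
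As in Lemma 4.2, the right side is a join over pairs $u,u'$ of incomplete traces, with terms below $\langle u\parallel u'\rangle$. Disjointness determines which operand makes each program step of $z$. So only the pair $v,w$ has $u\parallel u'=z$, and its term is $K_v\parallel K_w$.

Finally, $\langle z|n\rangle=\langle v|n\rangle\parallel\langle w|n\rangle\preceq K_v\parallel K_w$ for all $n$. Lemma 5.1 applies. ∎

The remaining schedules need a second axiom. For a sequence of atomic commands, write $\prod_ia_i=\boldsymbol\alpha^\infty\wedge\bigwedge_na_1;\dots;a_n;\top$. The axiom is
$$\Big(\prod_ia_i\Big)\parallel\Big(\prod_ia_i'\Big)=\prod_i(a_i\parallel a_i'). \tag{P}$$
As $K_w$ is the product of the steps of $w$, (P) gives Lemma 5.4 without separation.

Both extra axioms hold in $\mathcal T$. There, each side of (I) is the set of incomplete traces, and $\prod_ia_i$ is the set of incomplete traces whose $i$th step is allowed by $a_i$.

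## 6 Completeness of the axioms

Define $X\parallel^\circ Y$ like $X\parallel Y$, except that an infinite generator $v\parallel w$ is admitted only when $v,w$ are separated. Let $\mathcal T^\circ$ be $\mathcal T$ with $\parallel^\circ$ in place of $\parallel$.

**Lemma 6.1 (lower-bound).** Every closed term $s$ satisfies $h(\mathcal T^\circ(s))\preceq M(s)$. If $M$ satisfies (P), then $h(\mathcal T(s))\preceq M(s)$.

*Proof.* By Lemma 3.2(d) and $B_w\preceq K_w$, the value $h(X)$ is the join of the contributions of any set of generators of $X$. Thus $h$ preserves joins and primitives. It also satisfies
$$h(X;Y)\preceq h(X);h(Y),\qquad h(X\Cap Y)\preceq h(X)\Cap h(Y),\qquad h(X\parallel^\circ Y)\preceq h(X)\parallel h(Y).$$
The first follows from Lemmas 3.2(b,c) and 5.2. For the other two, finite generators are covered by Lemma 3.3(a), (A3c) and $\top\otimes\bot=\top$. Infinite generators are covered by idempotence of $\Cap$ and by Lemma 5.4.

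We show by induction on terms that $h(\mathcal T^\circ_\rho(s))\preceq M_\eta(s)$ whenever $h\circ\rho\preceq\eta$. Meets follow from monotonicity of $h$, so only fixed points remain. Let the body define $f^\circ$ on $\mathcal T^\circ$ and $f$ on $M$, so that $h\circ f^\circ\preceq f\circ h$.

Then $h(\nu f^\circ)\preceq f(h(\nu f^\circ))$, which gives $h(\nu f^\circ)\preceq\nu f$. Since $h$ preserves joins, there is a greatest $Z$ with $h(Z)\preceq\mu f$. We have $h(f^\circ(Z))\preceq f(\mu f)=\mu f$, so $f^\circ(Z)\subseteq Z$ and $\mu f^\circ\subseteq Z$.

Under (P), the same proof applies with $\parallel$ in place of $\parallel^\circ$. ∎

**Theorem 6.2 (completeness).** Let $s,c$ be closed terms with $s\succeq c$ in $\mathcal T$. Then $s\succeq c$ in every algebra $M$, provided that

- (i) $\parallel$ occurs in $s$ only within expression evaluations, or $M$ satisfies (P); and
- (ii) $c$ contains no meet, or $M$ satisfies (I).

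In particular, a refinement between arbitrary closed terms holds in $\mathcal T$ if and only if it follows from (A1)–(A6), (I) and (P).

*Proof.* By induction on $e$, every trace of $[\![e]\!]_k$ has finitely many program steps. All infinite pairs arising within an evaluation are therefore separated. So the first alternative of (i) gives $\mathcal T^\circ(s)=\mathcal T(s)$. Under either alternative, Lemmas 6.1 and 4.3 give
$$M(s)\succeq h(\mathcal T(s))\succeq h(\mathcal T(c))\succeq M(c).$$
The converse in the last sentence holds because $\mathcal T$ satisfies all the axioms. ∎

Proviso (i) does not limit what can be specified. Any $X\in\mathcal T$ is the value of the parallel-free term $\bigvee_{u\in X}\langle u\rangle$. This includes specifications that constrain intermediate states, or that demand termination only under a temporal assumption on the environment.

The theorem also yields laws whose components are arbitrary elements of an algebra.

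**Corollary 6.3 (transfer).** Let $s$ be a closed term without $\parallel$. Let $s_1,\dots,s_n$ be closed terms and $C[y_1,\dots,y_n]$ a term, all without meets. If the law
$$s_1\succeq c_1,\ \dots,\ s_n\succeq c_n\quad\Longrightarrow\quad s\succeq C[c_1,\dots,c_n]$$
holds for all $c_i\in\mathcal T$, then it holds for all elements $c_i$ of every algebra.

*Proof.* Taking $c_i=\mathcal T(s_i)$ gives $s\succeq C[s_1,\dots,s_n]$ in $\mathcal T$. Apply Theorem 6.2 and monotonicity of $C$. ∎

*Related work.* Later versions of the algebra have further axioms. Among them are that every command has a one-step unrolled form [HME24], and that an atomic prefix distributes over non-empty meets [HM26]. The latter implies (I). Neither is assumed above.

## 7 Independence of the extra axioms

Call an infinite trace of $X$ *forced* if $X$ aborts on one of its prefixes.

**Theorem 7.1 (parallel-gap).** $\mathcal T^\circ$ is an algebra satisfying (I). The refinement
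$$(\pi\,\mathsf{id};\epsilon\,\mathsf{id})^\infty\parallel(\epsilon\,\mathsf{id};\pi\,\mathsf{id})^\infty\ \succeq\ (\pi\,\mathsf{id})^\infty$$
holds in $\mathcal T$ and fails in $\mathcal T^\circ$.

*Proof.* Only axioms that mention $\parallel$ need checking. The finite traces of a binary composition depend only on the finite traces of its operands, and $\parallel^\circ$ and $\parallel$ agree on finite traces. So each side of each axiom has the same finite and forced traces as in $\mathcal T$.

It remains to compare unforced infinite traces. In $X\parallel^\circ Y$ these come from separated pairs of unforced traces. In $X\Cap Y$ they belong to both operands.

- Commutativity, distribution over joins, (A3d) and the interchange axiom of (A5) use the same pair of paths on both sides.
- For associativity, either bracketing requires three pairwise separated paths.
- For the identity, a path without program steps is separated from every path.
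- For (A3a) and (A3f), adding or removing finite prefixes does not affect separation.
- For (A3e), fix one way of splitting each step allowed by $a_1\parallel a_2$, and use it at every occurrence of that step. This splits any infinite trace of $(a_1\parallel a_2)^\infty$ into a separated pair. The reverse inclusion is inherited from $\mathcal T$.

The other axioms for $\parallel$ involve no unforced infinite traces.

In the displayed refinement, the two operands alternate, and together they produce every trace of $(\pi\,\mathsf{id})^\infty$ in $\mathcal T$. From a state $\sigma$, both make the program step $(\sigma,\sigma)$ infinitely often. In $\mathcal T^\circ$ the left side therefore has no infinite trace. ∎

**Theorem 7.2 (meet-gap).** There is an algebra satisfying (P) in which $\boldsymbol\alpha^\infty\succeq\bigwedge_n\boldsymbol\alpha^n;\top$ fails.

*Proof.* The elements are pairs $(X,U)$, where $X\in\mathcal T$ and $U$ is a set of *marked* infinite traces of $X$ that includes the forced ones. They are closed under componentwise non-empty unions and intersections, and have a least and a greatest element. So they form a completely distributive lattice. Tests and atomic commands have no marks.

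The operators act on first components as in $\mathcal T$. Besides the forced traces,

- $(X,U);(Y,V)$ marks $U$, and each $w\in V$ whose initial state $\sigma$ has $\sigma\checkmark\in X$;
- $(X,U)\otimes(Y,V)$, for $\otimes\in\{\parallel,\Cap\}$, marks $v\otimes w$ whenever $v\in X$, $w\in Y$ and at least one of them is marked.

By fusion, fixed points also have their usual first components. So it suffices to compare unforced marks in each axiom.

Either bracketing of a triple sequential composition inherits the marks of an operand exactly when all earlier operands terminate without a step. Either bracketing of a triple $\otimes$-composition marks the combinations with at least one marked constituent. Commutativity, idempotence, annihilation, distribution over joins and the axioms for tests are immediate from the definitions.

A command $a;c$ has only forced marks. So do the commands $a_1;c_1\otimes a_2;c_2$, also for $\otimes=\wedge$, since a trace forced in two sets is forced in their intersection. This gives (A3a). It also shows that $a^\infty$ and $a^\omega$ have no marks, which gives (A3e) and the identities in (A4) and (A5).

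In the interchange axioms for $\parallel$ and $\Cap$, an unforced mark on the right comes from a marked operand that starts before any step is taken. The same paths produce that mark on the left. For $\wedge$, interchange follows from monotonicity.

For (A6), $X^\infty=X^\infty;\bot$ contains $\sigma\checkmark$ only if it contains $\sigma\dagger$. Any marks contributed by $d$ are therefore already forced. The remaining axioms involve no infinite traces.

Axiom (P) holds because neither side has marks. Finally, every infinite trace is marked in each $\boldsymbol\alpha^n;\top$, and hence in their meet, while none is marked in $\boldsymbol\alpha^\infty$. ∎

*Related work.* Wagemaker et al. [WBK+19] show by a countermodel that synchronous Kleene algebra is incomplete, and give a complete replacement. Their gap concerns finite iteration. Both gaps here concern infinite traces.

## 8 Specification commands

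From now on, fix a relation $r$ and a reflexive relation $g$; frames can be included in $g$. Put
$$S(p,q)=\mathsf{rely}\,r\Cap\mathsf{guar}\,g\Cap\{p\};[q].$$
For a set of states $Q$, write $S(p,Q)$ for $S(p,\Sigma\times Q)$. A set $p$ is *stable* if $r(p)\subseteq p$. Following Wickerson et al. [WDP10], $\lfloor Q\rfloor=\{\sigma\mid r^*(\sigma)\subseteq Q\}$ is the largest stable subset of $Q$.

In the laws below, a refinement holds *exactly when* some conditions hold if they are sufficient in every algebra and necessary in $\mathcal T$. Component commands are arbitrary.

A trace is *admissible* if all its environment steps satisfy $r$. For $X\in\mathcal T$, the relation $R(X)$ links the first and last states of the admissible terminated traces of $X$.

**Lemma 8.1 (spec-traces).** In $\mathcal T$, $S(p,q)\succeq X$ if and only if every admissible trace of $X$ that starts in $p$

- does not abort,
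- has finitely many program steps, all in $g$, and
- satisfies $q$ between its first and last states if it terminates.

*Proof.* Unfolding the definitions, $S(p,q)$ contains all traces that start outside $p$. Its admissible traces from $p$ are the ones listed. It contains an inadmissible trace from $p$ if and only if the program steps before the first violation of $r$ satisfy $g$. For a trace of $X$, this last condition follows from the listed conditions for its longest admissible prefix. ∎

The next law reduces relational postconditions to sets of states.

**Law 8.2 (fix-initial-state).** In every algebra, $S(p,q)\succeq c$ if and only if $S(\{\sigma\},q(\sigma))\succeq c$ for all $\sigma\in p$.

*Proof.* Write $S_\sigma=S(\{\sigma\},q(\sigma))$. Lemma 8.1 and Theorem 6.2 give $S_\sigma\succeq S(p,q)$ for $\sigma\in p$, and
$$S(p,q)\succeq\tau\overline p;\top\vee\bigvee_{\sigma\in p}\tau\{\sigma\};S_\sigma .$$
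If every $S_\sigma\succeq c$, the right side is above $\bigvee_\sigma\tau\{\sigma\};c=c$. ∎

**Law 8.3 (exact-sequential).**

- (a) $S(p,Q)\succeq\boldsymbol\tau$ exactly when $p\subseteq Q$.
- (b) $S(p,Q)\succeq c;d$ exactly when $S(p,p_1)\succeq c$ and $S(p_1,Q)\succeq d$ for some $p_1$. For necessity one may take $p_1=R(c)(p)$.

*Proof.* By Corollary 6.3 it suffices to work in $\mathcal T$ and use Lemma 8.1. Part (a) is immediate.

Under the conditions in (b), an admissible trace of $c;d$ from $p$ is a non-terminated trace of $c$, or a terminated one followed by an admissible trace of $d$ from $p_1$. Either kind meets the requirements.

Conversely, the non-terminated traces of $c$, and the paths of its terminated traces, lie in $c;d$. This gives $S(p,R(c)(p))\succeq c$. Every admissible trace of $d$ from $R(c)(p)$ is a suffix of an admissible trace of $c;d$ from $p$. This gives the condition on $d$. ∎

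## 9 Expressions under interference

Number the variable occurrences in $e$ from $1$ to $n$, and let $x_i$ be the variable at occurrence $i$. A *reading* $\theta$ is a partial function from occurrences to values. A total reading determines a value $e(\theta)$.

**Definition 9.1 (read-annotation).** Let $P\,k$ be a set of states for each value $k$. Write $p\vdash e:P$ if there are stable sets $A_\theta$, one for each reading, such that

- $p\subseteq A_\emptyset$;
- $A_\theta\cap\{\sigma\mid\sigma(x_i)=k\}\subseteq A_{\theta[i\mapsto k]}$ for all $k$ and all $i\notin\mathrm{dom}\,\theta$;
- $A_\theta\subseteq P(e(\theta))$ for all total $\theta$.

**Lemma 9.2 (eval-traces).** Every trace of $[\![e]\!]_k$ is non-aborting and has finitely many program steps, all stuttering. For a finite path $w$ whose program steps stutter, $w\checkmark\in[\![e]\!]_k$ if and only if there is a total $\theta$ with $e(\theta)=k$ such that each $x_i$ has the value $\theta(i)$ in some state of $w$.

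*Proof.* Use induction on $e$. Constants, variables and unary operators are immediate. For a binary operator, both operands run over the same sequence of states, so their readings combine. Conversely, given $w$ and $\theta$, give the path $w$ to the left operand, and give the right operand the same path with every label changed to $\epsilon$. ∎

**Law 9.3 (exact-eval).** $S(p,P\,k)\succeq[\![e]\!]_k$ holds for all $k$ exactly when $p\vdash e:P$.

*Proof.* By Lemmas 8.1 and 9.2, the refinements hold in $\mathcal T$ if and only if $R([\![e]\!]_k)(p)\subseteq P\,k$ for all $k$. Theorem 6.2 transfers them to every algebra.

Suppose an annotation is given. Take an admissible terminated trace of $[\![e]\!]_k$ from $p$, and choose a position for each read as in Lemma 9.2. Along the trace, the current state lies in $A_\theta$, where $\theta$ records the reads made so far. Steps preserve this by stability, and reads preserve it by the second condition. So the last state lies in $P\,k$.

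Conversely, consider the finite paths from $p$ that consist of environment steps in $r$ and on which $x_i$ takes the value $\theta(i)$ somewhere, for each $i\in\mathrm{dom}\,\theta$. Let $A_\theta$ be the set of their last states. These sets are stable and satisfy the first two conditions. For total $\theta$, Lemma 9.2 gives $A_\theta\subseteq R([\![e]\!]_{e(\theta)})(p)\subseteq P(e(\theta))$. ∎

**Example 9.4 (incompatible-reads).** Let $x$ start at $0$, and let $r$ allow only $0\to1\to3$ and $0\to2\to3$. Consider $(x=1)\ \mathsf{and}\ (x=2)$. If the values in $\theta$ all lie on one of the two routes, let $A_\theta$ be the set of states reachable from $0$ and from each of those values. Otherwise let $A_\theta=\emptyset$. This annotation allows $P\,\mathsf{true}=\emptyset$.

That conclusion cannot be reached by intersecting separate postconditions of the two operands, because each operand can evaluate to true and finish with $x=3$.

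*Related work.* A read annotation applies Floyd's method [Flo67] to the control points of an evaluation. The compositional expression rules of [HJM24] also dispense with the single-reference condition. The additional content of Law 9.3 is that its condition is necessary.

## 10 Assignments and conditionals

**Law 10.1 (exact-assign).** $S(p,Q)\succeq x:=e$ exactly when there is a $P$ with $p\vdash e:P$ such that, for all $k$ and all $\sigma\in P\,k$,
$$(\sigma,\sigma[x\mapsto k])\in g\qquad\text{and}\qquad\sigma[x\mapsto k]\in\lfloor Q\rfloor .$$

*Proof.* By Lemma 8.1, in $\mathcal T$,
$$S(p,Q)\succeq\mathsf{idle}\iff p\subseteq\lfloor Q\rfloor, \tag{7}$$
$$S(p,Q)\succeq\mathsf{opt}\,q\iff p\lhd q\subseteq g\ \text{ and }\ q(p)\subseteq Q. \tag{8}$$
A choice refines a specification if and only if every alternative does. Split the alternative for each $k$ by Law 8.3, and apply Law 9.3, (8) and (7) to its three parts. Corollary 6.3 transfers sufficiency to every algebra. ∎

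**Law 10.2 (exact-atomic).** Let $p'=r^*(p)$. Then $S(p,Q)\succeq\mathsf{atomic}(p_1,q)$ exactly when $p'\subseteq p_1$, $\ p'\lhd q\subseteq g$ and $q(p')\subseteq\lfloor Q\rfloor$.

*Proof.* We have $R(\mathsf{idle})=r^*$. From $p'$, the assertion $\{p_1\}$ avoids aborting if and only if $p'\subseteq p_1$, and it then leaves the state unchanged. Apply Law 8.3, (7), (8) and Corollary 6.3. ∎

**Law 10.3 (exact-conditional).** $S(p,Q)\succeq\mathsf{if}\ b\ \mathsf{then}\ c\ \mathsf{else}\ d\ \mathsf{fi}$ exactly when there is a $P$ with $p\vdash b:P$ such that $P\,k=\emptyset$ for $k\notin\mathbb B$, and
$$S(P\,\mathsf{true},\lfloor Q\rfloor)\succeq c,\qquad S(P\,\mathsf{false},\lfloor Q\rfloor)\succeq d.$$
For necessity one may take $P\,k=R([\![b]\!]_k)(p)$.

*Proof.* Work in $\mathcal T$. By Law 8.3 and (7), the final $\mathsf{idle}$ replaces $Q$ by $\lfloor Q\rfloor$. Split each alternative by Law 8.3 and apply Law 9.3. For the non-boolean alternatives, $S(p_1,Q)\succeq\top$ holds if and only if $p_1=\emptyset$. Corollary 6.3 transfers sufficiency. ∎

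## 11 While loops

The loop law of [HMM21] measures progress from the start of the body. The following law measures it from the start of the guard evaluation, so that interference between the guard's reads and the body also counts.

**Law 11.1 (exact-loop).** $S(p,Q)\succeq\mathsf{while}\ b\ \mathsf{do}\ c\ \mathsf{od}$ exactly when there are a well-founded relation $<$ on an index set, sets $p_i$ with $p\subseteq\bigcup_ip_i$, and families $P_i$, such that for every $i$

- (a) $p_i\vdash b:P_i$, and $P_i\,k=\emptyset$ for $k\notin\mathbb B$;
- (b) $P_i\,\mathsf{false}\subseteq\lfloor Q\rfloor$;
- (c) $S(P_i\,\mathsf{true},\ \bigcup_{j<i}p_j)\succeq c$.

*Proof.* Let $W$ be the loop, so that $W=\mathsf{if}\ b\ \mathsf{then}\ c;W\ \mathsf{else}\ \boldsymbol\tau\ \mathsf{fi}$.

*Sufficiency.* We show $S(p_i,\lfloor Q\rfloor)\succeq W$ by well-founded induction. The hypothesis and Law 8.2 give $S(\bigcup_{j<i}p_j,\lfloor Q\rfloor)\succeq W$. By (b), (c) and Law 8.3,
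$$S(P_i\,\mathsf{true},\lfloor Q\rfloor)\succeq c;W,\qquad S(P_i\,\mathsf{false},\lfloor Q\rfloor)\succeq\boldsymbol\tau .$$
Since $\lfloor Q\rfloor$ is stable, (a) and Law 10.3 complete the induction. Then $S(p,Q)\succeq S(\bigcup_ip_i,\lfloor Q\rfloor)\succeq W$, by Theorem 6.2 and Law 8.2.

*Necessity.* Work in $\mathcal T$. Put $E_k=R([\![b]\!]_k)$, let $N$ be the relation $E_{\mathsf{true}}$ followed by $R(c)$, and let $D=N^*(p)$. Use $D$ as the index set, with
$$p_\sigma=\{\sigma\},\qquad P_\sigma\,k=E_k(\sigma),\qquad\sigma'<\sigma\iff(\sigma,\sigma')\in N .$$
Suppose $S(\{\sigma\},Q)\succeq W$. Laws 10.3 and 8.3, with their stated choices for necessity, give (a)–(c) for $\sigma$. They also give $S(N(\sigma),\lfloor Q\rfloor)\succeq W$, so the supposition passes to every state of $N(\sigma)$. It holds on $p$, and hence (a)–(c) hold throughout $D$.

For well-foundedness, suppose $\sigma_0\,N\,\sigma_1\,N\cdots$ in $D$. For each $n$ choose an admissible trace $v_n\checkmark$ of $[\![b]\!]_{\mathsf{true}};c$ from $\sigma_n$ to $\sigma_{n+1}$. By Lemma 9.2 it can be chosen to begin with a stuttering program step.

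Let $Z$ be generated by the infinite paths $v_nv_{n+1}\cdots$ for all $n$. Then $Z\subseteq[\![b]\!]_{\mathsf{true}};c;Z;\mathsf{idle}$, so $Z\subseteq W$ because $W$ is a greatest fixed point. Thus $W$ has an admissible trace from $\sigma_0$ with infinitely many program steps. This contradicts Lemma 8.1. ∎

**Example 11.2 (clear-bit).** Consider loop (1), identifying a state with the value of $x$. Let $r$ be $x'\le x$ on $\mathbb N$, and let $g=r\cup\mathsf{id}$. The body is $\mathsf{atomic}(\mathbb N,\ x'=x-(x\bmod2))$.

For $i\in\mathbb N$ take $p_i=P_i\,\mathsf{false}=\{x\le i\}$. Take $P_i\,\mathsf{true}$ to be $\{x\le i\}$ for odd $i$ and $\{x<i\}$ for even $i$. Condition (a) is witnessed by $A_\emptyset=p_i$ and $A_{1\mapsto k}=\{x\le k\}$ for $k\le i$, with the other sets empty. By Law 10.2 the body takes $P_i\,\mathsf{true}$ into $\{x<i\}$. So the loop refines $S(\mathbb N,\mathbb N)$.

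The law *rely-loop-early* of [HMM21] uses a stable invariant $p$, a variant $V$, and sets $b_t,b_x$ that are stable within $p$. It requires $p\cap b\subseteq b_t$ and $p\cap b_x\subseteq\overline b$. From $p\cap b_t$, the body must decrease $V$ or establish $b_x$.

Suppose $3\in p$. Stability gives $1,2\in p$ and $2\in b_t$. Since $1\notin b_x$, stability also gives $2\notin b_x$. The body can run from $2$ to $2$, so the law would require $V(2)<V(2)$. It therefore does not apply, even for the single initial state $x=3$.

**Theorem 11.3 (complete-laws).** Let $c$ be built from $\boldsymbol\tau$, assignments and atomic specifications by sequential composition, conditionals and loops. Then $S(p,q)\succeq c$ holds in $\mathcal T$ if and only if it can be derived by Laws 8.2, 8.3, 10.1–10.3 and 11.1, with side conditions only on sets and relations.

*Proof.* The laws are sound by their sufficiency parts. Conversely, apply Law 8.2 and use induction on $c$. The necessity part of the law for the outermost construct supplies true side conditions and true refinements for its components. ∎

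*Related work.* Proving completeness with strongest postconditions goes back to Cook [Coo78]. Invariants indexed by ordinals appear in Apt and Plotkin's treatment of sequential loops [AP86]. Law 11.1 adapts both ideas to guards evaluated under interference. The early-termination laws of [HMM21, HMJ25] are sufficient conditions. By Law 8.2 and necessity, every loop refinement of an $S(p,q)$ that they establish in the present language can also be established by Law 11.1.

## 12 Conclusions

The axioms of [HMM21] imply every true refinement of a specification by a program, including programs with recursion and nested parallel composition. For arbitrary closed commands they lack two facts about infinite behaviour, (I) and (P), and adding these gives completeness. The laws for the sequential constructs can be made necessary as well as sufficient, for arbitrary expressions and relies.

Here "follows from the axioms" means truth in every algebra. The axioms are infinitary, and no decision procedure is implied. The proofs have not been mechanised.

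### 12.1 Future work

Theorem 6.2 covers parallel programs, but it does not give a complete parallel introduction law whose premises are themselves of the form $S(p,q)$. Laws with command variables are covered only in the form of Corollary 6.3, so completeness for arbitrary equations between open terms is not settled here.
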